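\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\kstar}{\kappa^*}
\title[A short proof of the growth rate of reversible pebbling]
      {A Short Proof of the Exact Growth Rate\\ of Reversible Pebbling on Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 68Q25; Secondary 68Q05, 68W40}
\keywords{Reversible computation, pebble game, time--space trade-off,
growth rate, functional inequality}

\begin{document}

\begin{abstract}
We give a short proof of Yokoyama's variational formula for the time
needed to pebble a chain reversibly in minimal space.  The lower bound
is an induction on Knill's recursion.  The upper bound comes from the
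order of vanishing of a limit profile.  Together they also show that the
growth rate exists, that the supremum in the formula is attained, and
that complete computations have the same exponent.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bennett's reversible pebble game \cite{Benn89} is played on a chain with
nodes $1,\dots,n$.  In one move a pebble is put on a node or taken off
it.  This is always allowed at node $1$, and is allowed at a node $i>1$
while node $i-1$ is occupied.

For integers $n,S\ge1$, write $F(n,S)\in\mathbb N\cup\{+\infty\}$ for the
fewest moves that lead from the empty chain to the configuration $\{n\}$
with never more than $S$ pebbles in use.  Knill
\cite[Theorem~2.1]{Knill95} showed that $F(1,S)=1$, that
$F(n,1)=+\infty$ for $n\ge2$, and that
\begin{equation}
  F(n,S) \;=\; \min_{1\le m<n}
  \bigl[F(m,S)+F(m,S{-}1)+F(n{-}m,S{-}1)\bigr]
  \qquad(n,S\ge2).
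  \label{eq:knill}
\end{equation}
Moreover, $F$ is nondecreasing in $n$ and nonincreasing in $S$
\cite[Observation~2.2]{Knill95}.  These are the only results that our
proofs take from the literature.

The longest chain for which $p$ pebbles suffice has $2^{p-1}$ nodes
\cite[Theorem~2.3]{Knill95}; put $f_p=F(2^{p-1},p)$.  Bennett's strategy
gives $f_p\le3^{p-1}$, and Knill's asymptotic estimates give a lower
bound of smaller exponential order.  Yokoyama \cite{Yoko26} closed the
gap with the following theorem.  To state it, fix $q>0$.  The function
$\rho^{-q}+(1{+}\rho)^{-q}$ of $\rho>0$ decreases strictly to $0$ and
exceeds $1$ at $\rho=1$.  It therefore takes the value $1$ at exactly
one point $\rho_c(q)$, and $\rho_c(q)>1$.

\begin{theorem}[exact rate; Yokoyama]\label{thm:main}
The function $V(q)=1/q-\log_2\rho_c(q)$ has a maximum $\kstar$ on
$(0,\infty)$, and the sequence $f_p^{1/(p-1)}$ converges to
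\[
   c \;=\; 2^{1+\kstar} .
\]
\end{theorem}

A separate numerical theorem in \cite{Yoko26} evaluates the maximum as
$\kstar=0.331742379256310\ldots$\,.  We neither use nor repeat that
evaluation.

Our argument also covers \emph{complete computations}: plays that lead
from the empty chain back to the empty chain and occupy each of the $n$
nodes along the way.  Write $T(n,S)$ for the length of a shortest one
with at most $S$ pebbles.  The fewest pebbles for which one exists is
$S_{\min}(n)=\lceil\log_2(n+1)\rceil$ \cite{LiTV98}.

\begin{theorem}[complete computations; Yokoyama]\label{thm:complete}
As $n$ tends to infinity through all integers,
\[
   T\bigl(n,S_{\min}(n)\bigr) \;=\; n^{\log_2c+o(1)} .
\]
\end{theorem}

Both theorems are due to \cite{Yoko26}; our contribution is the proof.
The original argument, outlined there and formalized in Lean~4, passes
to the forward differences of $F$, describes them as a merge of sorted
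lists, and derives two comparison inequalities for their counting
functions.  Its upper bound requires an explicit subsolution whose decay
rate varies with the distance from a moving front.  Existence of the
limit and attainment of the supremum need further arguments.

We work with $F$ itself and construct no such subsolution.  We rescale
\eqref{eq:knill} and pass to a limit profile on $(0,1]$.  The order to
which this profile vanishes at $0$ singles out one value of $q$, and one
splitting ratio then suffices to bound the growth rate by $2^{1+V(q)}$.
The lower bound holds for every $q$, so this value is a maximizer and
the limit exists.

Several ingredients have precedents.  Our lower bound is a counterpart
for $F$ of the comparison with a power function in \cite{Yoko26}.
Exponents $1+1/q$ with $\alpha^{-q}+\beta^{-q}=1$ go back to the
one-variable minimization recurrences of Fredman and Knuth
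\cite{FrKn74}.  The normalization in Lemma~\ref{lem:profile} adapts
Patterson's device of a slowly varying correction at a critical exponent
\cite{Patt76}.  The comparison with two nearby powers in
Lemma~\ref{lem:order} is in the spirit of the method of P\'olya peaks
\cite{Edre65,DrSh72}.

\section{The rescaled recursion}\label{sec:prelim}

We measure the length of a chain as a fraction of the largest feasible
length.  For integers $k\ge0$ and real $0<x\le1$, put
\[
   G_k(x) \;=\; F\bigl(\lceil2^kx\rceil,\,k+1\bigr) ,
   \qquad\text{so that}\qquad G_k(x)\le G_k(1)=f_{k+1} .
\]

\begin{lemma}[rescaling]\label{lem:scale}
For $k\ge1$ and $y,z\in(0,1]$,
\begin{equation}
   G_k\Bigl(\frac y2\Bigr)\le G_{k-1}(y) ,
   \qquad
   G_k\Bigl(\frac{y+z}2\Bigr)\le G_k\Bigl(\frac y2\Bigr)
      +G_{k-1}(y)+G_{k-1}(z) .
   \label{eq:scale}
\end{equation}
\end{lemma}

\begin{proof}
Let $m=\lceil2^{k-1}y\rceil$ and $\ell=\lceil2^{k-1}z\rceil$.  The first
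inequality says that $F(m,k{+}1)\le F(m,k)$.  Since
$\lceil2^{k-1}(y+z)\rceil\le m+\ell$, the left side of the second is at
most $F(m{+}\ell,k{+}1)$.  By \eqref{eq:knill}, this is at most
$F(m,k{+}1)+F(m,k)+F(\ell,k)$.
\end{proof}

The case $y=z=1$ gives $G_k(1)\le3^k$.  Also $G_k(1)\ge2^k$, as every
node must receive a pebble.  Thus
\[
   \gamma \;=\; \limsup_{k\to\infty}G_k(1)^{1/k}
          \;=\; \limsup_{p\to\infty}f_p^{1/(p-1)}
\]
lies in $[2,3]$.  The next lemma removes $k$ from \eqref{eq:scale}.

\begin{lemma}[limit profile]\label{lem:profile}
There is a function $g\colon(0,1]\to[0,1]$ with $g(1)=1$ such that, for
all $y,z\in(0,1]$,
\begin{align}
   g\Bigl(\frac y2\Bigr) &\;\le\; \frac{g(y)}{\gamma} ,
   \label{eq:halve}\\
   g\Bigl(\frac{y+z}2\Bigr) &\;\le\; g\Bigl(\frac y2\Bigr)
      +\frac{g(y)+g(z)}{\gamma} .
   \label{eq:split}
\end{align}
\end{lemma}

\begin{proof}
Set $N_0=G_0(1)=1$ and, for $k\ge1$,
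\[
   N_k \;=\; \max\bigl\{G_k(1),\ (\gamma-1/r_k)N_{k-1}\bigr\} ,
\]
where $r_k\ge1$ is the number of indices $0\le j<k$ with $N_j=G_j(1)$.
If $r_k$ were eventually equal to a constant $r$, we would have
$G_k(1)<N_k=(\gamma-1/r)N_{k-1}$ for all large $k$.  Then
$G_k(1)=O\bigl((\gamma-1/r)^k\bigr)$, contrary to the definition of
$\gamma$.  So $r_k\to\infty$.  Consequently $N_k=G_k(1)$ infinitely
often, and $\limsup_kN_{k-1}/N_k\le1/\gamma$.

Define $g(x)=\limsup_kG_k(x)/N_k$.  Then $0\le g\le1$, $g(1)=1$, and
$\limsup_kG_{k-1}(x)/N_k\le g(x)/\gamma$.  Divide \eqref{eq:scale} by
$N_k$ and take upper limits.
\end{proof}

\section{Two comparisons with powers}\label{sec:powers}

Given $q>0$, we abbreviate
\[
   a=1+1/q,\qquad \rho=\rho_c(q),\qquad
   s=(1{+}\rho)^{-q},\qquad t=\rho^{-q} .
\]
The definitions give
\begin{equation}
   s+t=1,\qquad (1{+}\rho)s^a=s,\qquad \rho\,t^a=t,\qquad
   2^a/\rho=2^{1+V(q)} .
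   \label{eq:param}
\end{equation}

\begin{lemma}[convexity]\label{lem:convex}
For all $q>0$ and $u,v\ge0$,
\[
   (u+v)^a \;\le\; (1{+}\rho)u^a+\rho\,v^a .
\]
\end{lemma}

\begin{proof}
Since $x^a$ is convex and $s+t=1$, we have
$(u+v)^a\le s(u/s)^a+t(v/t)^a$.  Now use \eqref{eq:param}.
\end{proof}

Equality holds when $u:v=s:t$, and this is the ratio in which we split
the chain in the next proof.

\begin{lemma}[order of vanishing]\label{lem:order}
If $\gamma>2$, then $\gamma\le2^{1+V(q)}$ for some $q>0$.
\end{lemma}

\begin{proof}
Take $g$ from Lemma~\ref{lem:profile}, and let
\[
   a \;=\; \sup\bigl\{\,b:\ g(x)=O(x^b)\text{ on }(0,1]\,\bigr\} .
\]
If $2^{-j-1}<x\le2^{-j}$ with $j\ge0$, then $j$ applications of
\eqref{eq:halve} give $g(x)\le\gamma^{-j}\le(2x)^{\log_2\gamma}$.  Hence
$a\ge\log_2\gamma>1$.  Putting $z=y$ in \eqref{eq:split} gives
$g(y/2)\ge(1-2/\gamma)g(y)$, so $g(2^{-j})\ge(1-2/\gamma)^j$.  Hence
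$a\le-\log_2(1-2/\gamma)<\infty$.  We can therefore write $a=1+1/q$ with
$q>0$.  Let $\rho,s,t$ correspond to this $q$.

Suppose that $\gamma>2^{1+V(q)}$, that is, $2^a/\gamma<\rho$.  For
$x<1/2$, inequality \eqref{eq:split} with $y=2sx$ and $z=2tx$ reads
\begin{equation}
   g(x) \;\le\; g(sx)+\frac{g(2sx)+g(2tx)}{\gamma} .
   \label{eq:linear}
\end{equation}
If $g$ is replaced by the power $x^b$, the right side becomes
$\theta(b)x^b$, where
\[
   \theta(b) \;=\; s^b+\frac{2^b}{\gamma}\,(s^b+t^b) .
\]
By our supposition and \eqref{eq:param},
$\theta(a)<(1{+}\rho)s^a+\rho\,t^a=1$.  By continuity there are
$\alpha<a<\beta$ with $\theta(\alpha)<1$ and $\theta(\beta)<1$.

Since $\alpha<a$, we have $g(x)=O(x^\alpha)$.  So there is a least
$\eta\ge0$ such that
\begin{equation}
   g(x) \;\le\; (2x)^\beta+\eta\,x^\alpha
   \qquad\text{for all }x\in(0,1] .
   \label{eq:two}
\end{equation}
For $x\ge1/2$ we have $g(x)\le1\le(2x)^\beta$.  For $x<1/2$, inserting
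\eqref{eq:two} into the right side of \eqref{eq:linear} gives
\[
   g(x) \;\le\; \theta(\beta)\,(2x)^\beta+\theta(\alpha)\,\eta\,x^\alpha .
\]
Thus \eqref{eq:two} remains true with $\theta(\alpha)\eta$ in place of
$\eta$, and minimality forces $\eta=0$.  But then $g(x)=O(x^\beta)$ with
$\beta>a$, which contradicts the definition of $a$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{The lower bound}
Fix any $q>0$.  We claim that
\begin{equation}
   F(n,S) \;\ge\; n^a\rho^{1-S} \qquad(n,S\ge1) ,
   \label{eq:lower}
\end{equation}
and argue by induction on $n$, for all $S$ at once.  The case $n=1$
holds because $\rho>1$, and the case $n\ge2$, $S=1$ holds because
$F(n,1)=+\infty$.  Otherwise, the induction hypothesis and
Lemma~\ref{lem:convex} show that each bracket in \eqref{eq:knill} is at
least
\[
   \rho^{1-S}\bigl[(1{+}\rho)m^a+\rho\,(n{-}m)^a\bigr]
   \;\ge\; \rho^{1-S}n^a .
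\]
This proves the claim.  Taking $n=2^{p-1}$ and $S=p$, we get
\begin{equation}
   f_p^{1/(p-1)} \;\ge\; 2^a/\rho \;=\; 2^{1+V(q)}
   \qquad(p\ge2,\ q>0) .
   \label{eq:rate}
\end{equation}

\subsection{The upper bound}
Since $\rho_c(1)=(1+\sqrt5)/2<2$, the case $q=1$ of \eqref{eq:rate}
gives $\gamma\ge4/\rho_c(1)>2$.  Lemma~\ref{lem:order} now provides
$q^*>0$ with $\gamma\le2^{1+V(q^*)}$.  Hence, for every $q>0$,
\[
   2^{1+V(q)} \;\le\; \liminf_{p\to\infty}f_p^{1/(p-1)}
   \;\le\; \limsup_{p\to\infty}f_p^{1/(p-1)} \;\le\; 2^{1+V(q^*)} .
\]
The outer terms show that $V$ attains its maximum at $q^*$.  The choice
$q=q^*$ shows that the limit exists and equals $2^{1+\kstar}$.  This
completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Complete computations}
For $n,S\ge1$ we have
\begin{equation}
   F(n{+}1,S{+}1)-1 \;\le\; T(n,S) \;\le\; 2F(n{+}1,S{+}1) .
   \label{eq:complete}
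\end{equation}
For the left inequality, take a complete computation, put an extra
pebble on node $n+1$ at a moment when node $n$ is occupied, and leave it
there.  For the right inequality, take an optimal play for
$F(n{+}1,S{+}1)$.  Just after its last move at node $n+1$, node $n$ is
occupied, and the remaining moves clear nodes $1,\dots,n$ using at most
$S$ pebbles on those nodes.  Playing these moves first backwards and
then forwards is a complete computation.

Let $S=S_{\min}(n)$, so that $2^{S-1}\le n<2^S$.  By
\eqref{eq:complete}, monotonicity, \eqref{eq:lower} with $q=q^*$, and
Theorem~\ref{thm:main},
\[
   \rho^{-1}c^{S-1}-1 \;=\; 2^{a(S-1)}\rho^{-S}-1
   \;\le\; T(n,S) \;\le\; 2f_{S+1} \;=\; c^{S+o(S)} .
\]
Both bounds depend on $n$ only through $S=\log_2n+O(1)$, and
Theorem~\ref{thm:complete} follows.\qed

\end{document}
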